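\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\rar}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\Lotimes}{\otimes^{L}}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Id}{Id}

\newtheorem{Th}{Theorem}
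\newtheorem{lm}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[When $Li^*\circ i_*$ is of the Fourier-Mukai type]
{Flat schemes over the Witt vectors for which the functor $Li^*\circ i_*$ is of the Fourier-Mukai type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{v}, Vologodsky found smooth projective schemes $Y$ over $\bZ_p$, with special fiber $i:X\mono Y$, such that the endofunctor $Li^*\circ i_*$ of $D^b(X)$ has no Fourier-Mukai kernel. This note decides whether a kernel exists for every flat separated scheme $Y$ of finite type over the Witt vectors of a perfect field. The special fiber may be singular, non-reduced or non-proper. If $X$ is connected of positive dimension, a kernel exists exactly when $X$ is a nodal curve whose dualizing sheaf has non-positive degree on each proper component. In dimension zero the answer depends on $Y$: a kernel exists exactly when $Y$ is regular or nodal along $X$, or $X$ has length two. In all other cases the functor is not even a direct summand of a Fourier-Mukai functor.
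\end{abstract}

\maketitle

Fix a perfect field $k$ of characteristic $p>0$ and put $W=W(k)$. For a separated $k$-scheme $X$ of finite type, let $D^b(X)$ be the bounded derived category of coherent sheaves and $\Perf(X)$ its subcategory of perfect complexes. Any complex $E$ on $X\times X$ with quasi-coherent cohomology defines a functor
$$\Phi_E: D^b(X)\to D_{qc}(X),\qquad M\mapsto Rp_{2*}(E\Lotimes p_1^*M).$$
An endofunctor of $D^b(X)$ is of the Fourier-Mukai type if it is isomorphic to one of these as a triangulated functor.

Let $Y$ be a flat separated $W$-scheme of finite type, $i:X\mono Y$ its special fiber, and
$$G=G_Y=Li^*\circ i_*: D^b(X)\to D^b(X).$$
Vologodsky (\cite{v}, Theorem 1) proved that $G$ is not of the Fourier-Mukai type if $H^1(X,T_X)=0$ and $Y$ is the square of a smooth projective $\bZ_p$-scheme to which the Frobenius does not lift modulo $p^2$. We shall give a necessary and sufficient condition. Write $\Yb=Y\otimes_W W(\kb)$ and $\Xb=X\otimes_k\kb$.

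\begin{Th}
The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $G$ is of the Fourier-Mukai type.
\item As an additive functor, $G$ is a direct summand of some $\Phi_E$.
\item Every connected component of $\Xb$ is one of the following:
\begin{enumerate}[(a)]
\item a reduced curve with at worst nodes, whose dualizing sheaf has degree $\le 0$ on each proper irreducible component;
\item a one-point scheme at which the completed local ring of $\Yb$ is a discrete valuation ring, or the fiber product of two such rings over their residue field $\kb$;
\item $\Spec \kb[z]/(z^2)$.
\end{enumerate}
\end{enumerate}
When they hold, the kernel may be taken to be an extension of $\cO_{\Delta_X}$ by $\cO_{\Delta_X}[1]$.
\end{Th}

For example, $G$ is never of the Fourier-Mukai type if $\dim X\ge2$; this contains the theorem of \cite{v}. If $Y$ is the minimal regular model of an elliptic curve, then $G$ is of the Fourier-Mukai type exactly when the reduction is good or multiplicative. It is of that type whenever $X$ is an affine nodal curve, whatever the genus. Finally, for $n\ge3$ the four rings
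$$W[z]/(z^n-p),\qquad W[z]/(z^n-pz),\qquad W[z]/(z^n-p^2),\qquad W[z]/(z^n)$$
have the same special fiber, and $G$ is of the Fourier-Mukai type for the first two only.

Other functors without a kernel were constructed in \cite{rv}, \cite{rrv} and \cite{co}. The proper curves in (a) are the smooth curves of genus one and the chains and cycles of projective lines, that is, the non-wild curves of Drozd and Greuel \cite{dg}. For chains and cycles we follow the description of complexes by Burban and Drozd \cite{bd}. The argument of \cite{v} needs a sheaf which does not lift modulo $p^2$, and such a sheaf need not exist (Remark \ref{quadric}). We use instead an algebra of endomorphisms which does not lift.

\begin{proof}
Clearly (1) implies (2). We first show that (2) implies (3).

\begin{lm}\label{alg}
There is a finite $\bF_p$-algebra $A$ which is not the reduction of a flat associative $\bZ/p^2$-algebra.
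\end{lm}

\begin{proof}
Consider the $\bF_p$-linear category whose objects are a symbol $*$ and the non-zero subspaces $U$ of $V=\bF_p^3$. Put $\End(*)=\bF_p$ and $\Hom(*,U)=U$, let $\Hom(U,U')$ be spanned by the inclusion if $U\subset U'$, and let all other morphisms be zero. Let $A$ be the direct sum of all the spaces of morphisms.

Suppose that $\tilde A$ is a flat lift. Lifting the idempotents, we get a category with free $\bZ/p^2$-modules of morphisms $\tilde A(\cdot,\cdot)$. Then $\tilde U=\tilde A(U,V)\tilde A(*,U)$ is a direct summand of $\tilde A(*,V)\simeq(\bZ/p^2)^3$ lifting $U$. For $U\subset U'$ Nakayama's lemma gives $\tilde A(U,V)=\tilde A(U',V)\tilde A(U,U')$, so $\tilde U\subset\tilde U'$. Thus all points and lines of $\bP^2(\bF_p)$ have distinguished lifts which respect incidence.

This is known to be impossible; we recall the argument from \cite{az}. Joins and intersections of distinguished lifts with different reductions are distinguished. Choose coordinates in which the standard frame is distinguished. Then so are the affine lines $y=0$ and $y=1$, and the points at infinity of slopes $1$ and $\infty$. If $(n,0)$ is distinguished, so are $(n+1,1)$ and $(n+1,0)$. Hence $(0,0)$ and $(p,0)$ are two distinguished lifts of one point, a contradiction.
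\end{proof}

Fix such an $A$. By a {\it unital map} we mean a homomorphism of $A$-bimodules taking $1$ to $1$. A {\it test complex} is a bounded complex $M$ of coherent sheaves on $X$, with an action of $A$ by chain maps, for which there is a unital map $\End_{D^b(Y)}(i_*M)\to A$.

\begin{lm}\label{obs}
If (2) holds, then there is no test complex.
\end{lm}

\begin{proof}
Let $M$ be one. Write $A=F/I$, where $F$ is a free associative ring. Choose a termwise injective quasi-isomorphism from $i_*M$ to a bounded below complex $Q$ of injective $F\otimes\cO_Y$-modules, and denote the action of $F$ by $\rho$. The terms of $Q$ are injective over $\cO_Y$, so we have an exact sequence
\begin{equation}\label{seq}
0\to C\rar{j}Q\rar{p}Q\to0 .
\end{equation}
Here $C$ is a complex of injective $\cO_X$-modules which represents $Ri^!i_*M\simeq G(M)[-1]$, compatibly with the action of $F$. We construct two maps of $F$-bimodules
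$$h,h':I\to \Hom^{-1}(C,C)/d\Hom^{-2}(C,C),\qquad dh=dh'=\rho|_I .$$

For $a\in I$ the map $\rho(a)$ is a cycle in the acyclic complex $\Hom^\bullet(Q/i_*M,Q)$. It is the differential of an element $h(a)$ of this complex, unique up to a boundary. Restricting $h(a)$ to $C$ gives $h$.

Next, $\Phi_E(M)[-1]$ is represented by a K-injective complex $C'$ of $A\otimes_{\bF_p}\cO_X$-modules, which is also K-injective over $\cO_X$. Let $\rho'$ be the action of $F$ on it; thus $\rho'(I)=0$. By (2) there are chain maps $u:C\to C'$ and $v:C'\to C$ commuting with $F$ up to homotopy, and a homotopy $w$ with $dw=1-vu$. Since $F$ is free, choosing homotopies for its generators gives an additive map $s:F\to\Hom^{-1}(C,C')$ with
$$s(ab)=s(a)\rho(b)+\rho'(a)s(b),\qquad ds(a)=u\rho(a)-\rho'(a)u .$$
For $a\in I$ put $h'(a)=vs(a)+w\rho(a)$. Then $dh'(a)=\rho(a)$, the map $h'$ is right $F$-linear, and $h'(p)=0$. Given $b\in F$, choose $t$ with $dt=v\rho'(b)-\rho(b)v$. Modulo the boundary $d(ts(a))$ we have
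$$h'(ba)-\rho(b)h'(a)\equiv\bigl(vs(b)+tu+w\rho(b)-\rho(b)w\bigr)\rho(a).$$
The first factor on the right is a cycle and the second is a boundary. So $h'$ is left $F$-linear too.

The difference $h-h'$ takes values in $\Hom_{D(X)}(C[1],C)$. Let $\beta:Q\to C[1]$ be the connecting morphism of (\ref{seq}). We get a bimodule map
$$I\to\End_{D(Y)}(Q),\qquad a\mapsto j\circ(h-h')(a)\circ\beta .$$
It takes $p$ to $\pm1$. Indeed, on the cone of $j$, with differential $(y,c)\mapsto(dy+c,-dc)$, the homotopy $(y,c)\mapsto h(p)y$ has differential $(y,c)\mapsto py+h(p)c$. The first summand is the quasi-isomorphism from the cone to $Q$ which defines $\beta$.

As $M$ is a test complex, we obtain a bimodule map $\chi:I\to A$ with $\chi(p)=1$. On the ring $\tilde A=F/\Ker\chi$, multiplication by $p$ is the composition $\tilde A\to A\simeq I/\Ker\chi\subset\tilde A$. Hence $\tilde A$ is a flat lift of $A$, contrary to Lemma \ref{alg}.
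\end{proof}

It remains to construct a test complex when (3) fails, and for this we may assume that $k=\kb$. Indeed, a test complex on $\Xb$ descends, with its $A$-action, to a finite extension $k'$ of $k$. There it is again a test complex, since base change of endomorphisms is unital. Its direct image on $X$ is a test complex as well: for the finite \'etale map $\pi:Y\otimes W(k')\to Y$ the counit $\pi^*\pi_*\to\Id$ has a functorial section, which gives unital maps $\End(\pi_*N)\to\End(N)$.

Put $A_k=A\otimes k$. There is a unital map $A_k\to A$, so unital maps to $A_k$ will suffice. We use a classical realization of $A_k$ as an algebra of endomorphisms (cf. \cite{b}). Let $a_1=1,a_2,\dots,a_n$ be a basis of $A_k$, and define operators on $U=A_k^n$ by
$$T_0=1,\quad T_1(u_1,\dots,u_n)=(0,u_1,\dots,u_{n-1}),\quad T_2(u_1,\dots,u_n)=(u_na_1,\dots,u_na_n).$$
An operator commuting with $T_1$ has the form $\sum_{l<n} f_lT_1^l$ with $f_l\in\End_k(A_k)$. If it also commutes with $T_2$, it preserves $\Ker T_2$. Then $f_l=0$ for $l>0$, and $f_0$ commutes with right multiplications. Thus the centralizer of the $T_l$ is $A_k$. Let $K_1,\dots,K_5\subset U_0=U\oplus U$ be the two summands and the graphs of the three $T_l$. The algebra of operators on $U_0$ preserving all $K_j$ is again $A_k$.

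\begin{lm}\label{wild}
There is a finite dimensional graded $A_k$-module $V$, with endomorphisms $\gamma_1,\gamma_2$ of degrees $1,2$, having the following property. Let $H$ be the space of $k$-linear operators $h_0$ of degree $0$ on $V$ such that
\begin{equation}\label{comm}
[\gamma_2,h_0]=0,\qquad [\gamma_1,h_0]+[\gamma_2,h_{-1}]=0
\end{equation}
for some $h_{-1}$ of degree $-1$. Then there is a unital map $H\to A_k$.
\end{lm}

\begin{proof}
Let $L_0$ be the cyclic graded $k[\gamma_2]$-module with a basis in degrees $-10,-8,\dots,0$. For $1\le j\le5$ let $L_j$ be the one with a basis in the odd degrees from $1-2j$ to $2j-1$. There are no non-zero graded maps between different $L_j$. Let $q_j:U_0\to U_j=U_0/K_j$ be the projections, and put $V=\bigoplus_{j=0}^5L_j\otimes U_j$. Let $\gamma_1$ be $(q_j):U_0\to\bigoplus_{j\ge1}U_j$ in degree $0$, and zero in other degrees.

The first equation says that $h_0=\bigoplus1\otimes f_j$. For an operator of degree $1$, consider its components $U_0\to U_j$ from degree $m$ to degree $m+1$, where $m=-2j,\dots,-2,0$, and let $\tau_j$ be their sum. The sum $\tau_j([\gamma_2,h_{-1}])$ telescopes to zero. Hence $q_jf_0-f_jq_j=\tau_j([\gamma_1,h_0])=0$. So $f_0$ preserves every $K_j$, and $h_0\mapsto f_0\in A_k$ is the required map.
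\end{proof}

Shifting the grading, we assume that $V=\bigoplus_{j\ge1}V_j$. The ring in the next lemma is Drozd's wild ring \cite{d}.

\begin{lm}\label{drozd}
If $\Spec k[x,y]/(x^2,xy^2,y^3)$ embeds in $X$, then there is a test complex.
\end{lm}

\begin{proof}
Let $D_j$ be the dual of the space of binary forms of degree $j$, and let $x,y:D_j\to D_{j-1}$ be the transposes of multiplication. Let $e_0,e_1\in D_j$ be the coefficients of $y^j$ and $xy^{j-1}$; then $xe_0=0$ and $xe_1=ye_0$. Put $\gamma=\gamma_1+\gamma_2$ and define a graded module $M$ over our ring by
$$M_0=V,\qquad M_1=\bigoplus V_j\otimes D_j,\qquad M_2=\bigoplus V_j\otimes D_{j-1},$$
$$xv=v\otimes e_0,\qquad yv=v\otimes e_1+\gamma(v)\otimes e_0\qquad(v\in M_0).$$
Let $g$ be the degree zero part of an endomorphism of $M$. The morphisms of Kronecker modules $(D_j\rightrightarrows D_{j-1})\to(D_l\rightrightarrows D_{l-1})$ are the transposes of multiplications by forms of degree $j-l$. Therefore
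$$g(v\otimes e_0)=h(v)\otimes e_0,\qquad g(v\otimes e_1)=h(v)\otimes e_1+h'(v)\otimes e_0,$$
where $h,h'\in\End_k(V)$ have no components of positive degree. Commutation with $x$ gives $g|_{M_0}=h$, and commutation with $y$ gives $[\gamma,h]=h'$. The components of degrees $2$ and $1$ of this equation are (\ref{comm}). We get a unital map $\End(M)\to H$, and Lemma \ref{wild} applies.
\end{proof}

For the remaining singularities we use complexes. Let $o\in X$ be a closed point and $\delta$ its skyscraper sheaf. Put $R_Y=\Ext^*_Y(\delta,\delta)$, and let $R\subset R_Y$ be the image of $\Ext^*_X(\delta,\delta)$. For finite dimensional graded spaces $V',V''$, the morphisms $\delta\otimes V'\to\delta\otimes V''$ in $D^b(Y)$ are the elements of degree $0$ in $R_Y\otimes\Hom_k(V',V'')$, composed as matrices.

\begin{lm}\label{matrix}
Let $V'$ and $V''$ be finite dimensional graded $A_k$-modules, lying in positive and in negative degrees respectively, and let $D\in R\otimes\Hom_{A_k}(V',V'')$ have degree $0$. Consider the algebra of pairs $(f',f'')$ of endomorphisms of $\delta\otimes V'$ and $\delta\otimes V''$ in $D^b(Y)$ with $f''D=Df'$. If it has a unital map to $A_k$, then there is a test complex.
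\end{lm}

\begin{proof}
Finitely many classes in $\Ext^*_X(\delta,\delta)$ can be represented by chain maps from a single bounded coherent resolution $P$ of $\delta$ to shifts of $\delta$. So $D$ comes from an $A$-linear chain map $P\otimes V'\to\delta\otimes V''$ on $X$. Let $M$ be its cone. The triangle $\delta\otimes V''\to i_*M\to\delta\otimes V'[1]$ is a canonical truncation triangle. Hence an endomorphism of $i_*M$ functorially induces a pair $(f',f'')$.
\end{proof}

Assume now that there is no test complex; we shall deduce (3). First, $\dim R^2\le2$. Otherwise take linearly independent $\phi_0,\phi_1,\phi_2\in R^2$, and put $V'=U[-1]$, $V''=U[1]$, $D=\sum\phi_l\otimes T_l$. The equations $f''T_l=T_lf'$ force $f'=f''\in A_k$, and Lemma \ref{matrix} applies.

Let $e$ and $e_Y$ be the embedding dimensions of $X$ and $Y$ at $o$. Let $\mu$ be the minimal number of equations of $\widehat\cO_{X,o}$ in $k[[x_1,\dots,x_e]]$, so that $\dim\Ext^2_X(\delta,\delta)=\binom e2+\mu$. By adjunction, the triangle $\delta[1]\to G(\delta)\to\delta$ gives an exact sequence
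$$0\to\Ext^1_X(\delta,\delta)\to R^1_Y\to k\to\Ext^2_X(\delta,\delta)\to R^2_Y .$$
Consequently
\begin{equation}\label{count}
\dim R^2=\binom e2+\mu-1+(e_Y-e)\le2 .
\end{equation}
If $e\ge3$, this forces $e=e_Y=3$ and $\mu=0$, which is absurd since $\cO_{Y,o}$ would have dimension $4$. So $e\le2$, and if $e=2$ and $\mu\ge2$ then $e_Y=2$.

Suppose that $o$ is not isolated in $X$. If $e=2$ and $\mu\ge2$, then $e_Y=2$, so $\cO_{Y,o}$ is regular of dimension $2$. But then $\widehat\cO_{X,o}$ is a one-dimensional Cohen-Macaulay quotient of $k[[x,y]]$, and $\mu=1$, a contradiction. Thus $\widehat\cO_{X,o}$ is $k[[x]]$ or $k[[x,y]]/(f)$, where $f\in(x,y)^2$ may be zero. By Lemma \ref{drozd} the quadratic part of $f$ is not a square. So $X$ is a smooth or nodal curve at $o$.

Suppose that $o$ is isolated in $X$. Then $B=\widehat\cO_{Y,o}$ is Cohen-Macaulay of dimension one, and $e_Y\le2$. If $B$ is not a discrete valuation ring, then $B=S/(g)$, where $(S,\fn)$ is a complete regular local ring of dimension $2$ and $g\in\fn^2$. If the class of $g$ in $\fn^2/\fn^3$ has two independent linear factors, then $g$ is a product of two generators of $\fn$ and we are in case (b). Otherwise $g\equiv cu^2 \bmod \fn^3$ for some generators $u,v$ of $\fn$ and some $c\in k$. We claim that we are then in case (c).

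Assume not. By a theorem of Sj\"odin (\cite{s}; see \cite{av}, 8.2), the cohomology operator $t\in R_Y^2$ of the hypersurface is central, and $R_Y$ is free over $k[t]$ with basis $1,\xi,\eta,\xi\eta$. Here $\xi,\eta\in R^1_Y$ are dual to $u,v$, and
$$\xi^2=-ct,\qquad\eta^2=0,\qquad\xi\eta+\eta\xi=0 .$$
The restriction $R_Y\to\Ext^*_S(k,k)$ is the quotient by $t$.

Let us check that $\eta,t\in R$. If $p\in\fn^2$, then $e=e_Y=2$ and $\mu\ge2$, so $R^1=R^1_Y$ and, by (\ref{count}), $R^2=R^2_Y$. If $p\notin\fn^2$, then $S/p$ is a discrete valuation ring and $S/(p,g)$ has length at least $3$. So the quadratic part of $g$ is divisible by $p$, and we may take $u=p$. Then $R^1=k\eta$. The space $R^2$ is a line by (\ref{count}), and it restricts to zero over $S$ because $\Ext^2_{S/p}(k,k)=0$. Hence $R^2=kt$.

Put $D_0=t-\gamma_2-\eta\gamma_1\in R\otimes\End(V)$. For large $n$, take $V'=V$, $V''=V[2n+2]$ and $D=t^nD_0$ in Lemma \ref{matrix}. The condition on a pair becomes $f''D_0=D_0f'$. Let $R'=k[t,\eta]/(\eta^2)$. Since $R_Y=R'\oplus R'\xi$ as an $R'$-bimodule, we may project $f'$ and $f''$ to matrices over $R'$ satisfying the same condition. Then $f''$ induces a graded endomorphism of the cokernel of $D_0$ on $R'\otimes V$. This cokernel is $V\oplus\eta V$, with $t$ acting by $\gamma_2+\eta\gamma_1$. Its graded endomorphisms are the operators $h_0+\eta h_{-1}$ satisfying (\ref{comm}). Lemmas \ref{wild} and \ref{matrix} now give a test complex, and the claim follows.

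The next lemma completes the proof that (2) implies (3).

\begin{lm}
Let $C$ be a proper irreducible component of a nodal curve $X$. If $\deg\omega_X|_C>0$, then there is a test complex.
\end{lm}

\begin{proof}
It suffices to find coherent sheaves $N_0,\dots,N_5$ and non-zero classes $\phi_j\in\Ext^1_X(N_j,N_0)$, $j\ge1$, with these properties: $\End(N_0)=k$; $\Hom(N_0,N_j)=0$; and for $u:N_l\to N_j$, where $l,j\ge1$, the class $\phi_ju$ is zero if $l\ne j$ and is a multiple of $\phi_j$ if $l=j$. Indeed, form the $A$-equivariant extension
$$0\to N_0\otimes U_0\to M\to\bigoplus_{j\ge1}N_j\otimes K_j\to0$$
by pushing out the extensions $\phi_j\otimes K_j$ along the inclusions $K_j\subset U_0$. An endomorphism of $M$ preserves the subsheaf and so induces an operator on $U_0$. Compatibility with the extension class shows that this operator preserves each $K_j$. Hence it lies in $A_k$.

Let $\nu:\tilde C\to X$ be the normalization of $C$, $g$ its genus, and $n$ the number of its points lying over nodes. By assumption $2g-2+n>0$. Note that $\nu_*$ is fully faithful on vector bundles, and hence injective on their $\Ext^1$.

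If $g\ge2$, take the direct images of six distinct line bundles of degree $0$. If $g=1$, take five of them for $N_1,\dots,N_5$, and let $N_0$ be the skyscraper at a node of $X$ on $C$. The classes $\phi_j$ exist because $N_j$ is not locally free at that node.

If $g=0$, choose points $0,\infty,1\in\tilde C$ over nodes with $\nu(1)\ne\nu(0),\nu(\infty)$, and let $N_0$ be the skyscraper at $\nu(1)$. Attach to $\tilde C$, at $0$ and $\infty$, the subschemes of lengths $j$ and $6-j$ of the other branch of $X$ at the corresponding node. Let $N_j$ be the direct image of the structure sheaf of the resulting curve. A map $N_l\to N_j$ acts by a scalar on the common torsion-free quotient $\nu_*\cO_{\tilde C}$, hence by that scalar near $\nu(1)$. If the scalar is non-zero, the component $k[[x,y]]/(xy,y^l)\to k[[x,y]]/(xy,y^j)$ of the map at $0$ is surjective, so $l\ge j$. In the same way $6-l\ge6-j$. So any non-zero classes $\phi_j$ will do.
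\end{proof}

We now show that (3) implies (1). The field $k$ is again any perfect field. We begin by extending the definition of $G$.

Let $0\to J\to\cO'\to\cO_X\to0$ be a square-zero extension of sheaves of $W$-algebras, with $J$ a free $\cO_X$-module of finite rank. The DG algebra $\cK=(J\to\cO')$ is quasi-isomorphic to $\cO_X$. It maps, by the identity on $J$, to the $\cO_X$-algebra $\cB=\cO_X\oplus J[1]$ with zero differential. Put $G_{\cO'}(M)=\cB\Lotimes_{\cK}M$. This is a triangulated endofunctor of $D^b(X)$, and there is an exact triangle
\begin{equation}\label{tri}
J\otimes M[1]\rar{\iota}G_{\cO'}(M)\to M,
\end{equation}
functorial in $M$ and in $\cO'$. The Koszul algebra $\cK_Y=(\cO_Y\rar{p}\cO_Y)$ is flat over $\cO_Y$ and is quasi-isomorphic to the algebra $\cK$ attached to $\cO_Y/p^2$, while $\cB=\cO_X\otimes_{\cO_Y}\cK_Y$. Hence $G_Y\simeq G_{\cO_Y/p^2}$. The same holds for any embedding of $X$ as a principal Cartier divisor. In particular, we may assume that $X$ is connected.

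\begin{lm}\label{kernel}
If $\cO'$ is a $k$-algebra and $J=\cO_X$, then $G_{\cO'}\simeq\Phi_E$ for an extension $E$ of $\cO_{\Delta_X}$ by $\cO_{\Delta_X}[1]$.
\end{lm}

\begin{proof}
Let $X'=(X,\cO')$, and let $\cK'$ be the pullback of $\cK$ to $X'\times_kX$. The map $\cK'\to\cO_{X\times X}$ is a quasi-isomorphism, so the $\cK'$-module $\Delta_*\cB$ defines an object $E\in D^b(X\times X)$ of the stated form. We have
$$E\Lotimes p_1^*M\simeq\Delta_*\cB\Lotimes_{\cK'}p_1^*M\simeq\Delta_*(\cB\Lotimes_{\cK}M),$$
compatibly with the action of $p_2^{-1}\cO_X$. Apply $Rp_{2*}$.
\end{proof}

\begin{lm}\label{extend}
Let $X$ be quasi-projective, and let $G_1,G_2$ be right t-exact triangulated endofunctors of $D^b(X)$. Every isomorphism $\theta$ between their restrictions to $\Perf(X)$ extends to $D^b(X)$.
\end{lm}

\begin{proof}
Truncating a locally free resolution of $M$ gives compatible maps $a_n:P_n\to M$, with $P_n$ perfect and with cone in degrees $\le-n$. For fixed $N\in D^b(X)$ and large $n$, the map $\Hom(G_1M,N)\to\Hom(G_1P_n,N)$ is bijective. Also, a map $a$ from a perfect complex $P$ to $M$ factors through $a_n$ for large $n$. So there is a unique $\theta_M$ with $\theta_MG_1(a)=G_2(a)\theta_P$ for all such $a$. The same bijectivity shows that $\theta_M$ is natural and commutes with shifts. The extension of $\theta^{-1}$ is its inverse.
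\end{proof}

Since $\dim X\le1$, it is therefore enough to identify $G$ on $\Perf(X)$ with a functor as in Lemma \ref{kernel}. We shall do this by comparing $Y$ with a better lift of $X$, and for that we need some linear algebra.

Let $\Omega$ be a set with an involution $\omega\mapsto\omega'$ without fixed points. Suppose given totally ordered sets $B_\omega$, and an equivalence relation on $\coprod B_\omega$ whose classes have at most two elements. A {\it representation} over a ring consists of free modules $U_c$ of finite rank, indexed by the classes and almost all zero, and of isomorphisms
$$\phi_\omega=\phi_{\omega'}^{-1}:U(\omega)\to U(\omega'),\qquad\text{where } U(\omega)=\bigoplus_{b\in B_\omega}U_{[b]} .$$
A family of maps $f_\omega:U(\omega)\to U'(\omega)$ is {\it triangular} if its component from $b$ to $b'$ vanishes unless $b\le b'$, and its diagonal component at $b$ depends only on $[b]$. Choose one $\omega$ in each orbit and put
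$$\partial f=(\phi'_\omega f_\omega-f_{\omega'}\phi_\omega)\in\bigoplus\Hom(U(\omega),U'(\omega')).$$
Morphisms of representations are the triangular families with $\partial f=0$.

A {\it diagram} is a finite connected graph $\Gamma$ labelled as follows. Each vertex carries a class $c$ and has one half-edge for each $b\in c$. The two halves of any edge lie in $B_\omega$ and $B_{\omega'}$ for some $\omega$. Thus $\Gamma$ is a path or a circle. A local system $L$ on $\Gamma$ defines a representation: $U_c$ is the sum of the stalks at the vertices labelled $c$, and $\phi$ is the transport along the edges. We use the classification theorem going back to Nazarova and Roiter (see \cite{hkk}, \S4.2, where these data are called nets): {\it over a field, every representation is isomorphic to a direct sum of representations defined by local systems on diagrams.}

\begin{lm}\label{nets}
Let $k=\kb$. There is a class of representations over $W$, called standard, such that every representation over $k$ lifts to a standard one, and $\Coker\partial$ is a free $W$-module for any two standard representations. The class is preserved by automorphisms of the indexing data.
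\end{lm}

\begin{proof}
The universal cover of a circular diagram has no label-preserving reflections, because the two half-edges at a vertex, and the two halves of an edge, have different labels. So its group $\Pi$ of label-preserving automorphisms consists of translations. Call the circle primitive if it is the quotient by all of $\Pi$. Every circle covers a primitive one, and taking the direct image of a local system does not change the representation.

Call a representation standard if it is isomorphic to a direct sum of representations defined by local systems on paths, and by local systems on primitive circles with monodromy module $W[T]/(T-[\lambda])^a$. Here $[\lambda]$ is the Teichm\"uller lift of $\lambda\in k^*$; the condition does not depend on the orientation. Existence of standard lifts follows from the classification, the Jordan form, and the fact that invertible triangular families lift to $W$.

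Let us compute $\Coker\partial$ for two such summands $(\Gamma,L)$ and $(\Gamma',L')$. The target of $\partial$ is the sum of $\Hom(L_e,L'_{e'})$ over the pairs of edges $(e,e')$ lying over the same orbit in $\Omega$. Each off-diagonal component of a triangular family maps isomorphically onto one of these summands. Delete the summands so obtained. What remains is the cochain complex, with coefficients in $\Hom(L,L')$, of a graph $\Theta$ in which edges may lack endpoints. Its vertices are the pairs of vertices with equal labels, and its edges are the remaining pairs $(e,e')$.

Each vertex of $\Theta$ has valence at most $2$. A component which is not a circle therefore contributes either zero or one free module $\Hom(L_e,L'_{e'})$ to the cokernel. A circular component covers both $\Gamma$ and $\Gamma'$. By primitivity both are the quotient of its universal cover by $\Pi$, so we may identify them, and the component is then the diagonal. It contributes
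$$H^1(\Gamma,\Hom(L,L'))=\Ext^1_{W[T]}\bigl(W[T]/(T-[\lambda])^a,\ W[T]/(T-[\lambda'])^{a'}\bigr).$$
This is zero if $\lambda\ne\lambda'$, and free of rank $\min(a,a')$ otherwise.
\end{proof}

In cases (a) and (c) we define a flat lift $Z$ of $X$ over $W$. In case (c) we have $X=\Spec k'[z]/(z^2)$ with $k'/k$ finite, and we take $Z=\Spec W(k')[z]/(z^2)$. In case (a), lift the smooth compactification of the normalization of $X$ to a smooth projective $W$-curve. Lift the boundary and the preimage $\Sigma$ of the nodes to closed subschemes \'etale over $W$. Removing the first gives a smooth curve $\tilde Z$. Let $\nu:\tilde Z\to Z$ be obtained by pinching the second along the unique lift of the \'etale double cover $\Sigma\to X^{sing}$.

\begin{lm}\label{good}
Let $k=\kb$. There is a full subcategory $\cP\subset\Perf(Z)$, stable under shifts, such that every object of $\Perf(X)$ is the reduction of an object of $\cP$, and $\Hom(P,P')$ has no $p$-torsion for $P,P'\in\cP$. If $Z$ is $\Spec W[z]$ or $\Spec W[x,y]/(xy)$, we may also arrange that complexes supported at the origin lift to objects of $\cP$ supported on the zero section.
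\end{lm}

\begin{proof}
In case (c), a minimal perfect complex is $V\otimes k[z]/(z^2)$ with differential $zN$, where $N$ is an operator of degree $1$ on a graded space $V$. Put $N$ in graded Jordan form and use the same matrix over $W$. For two such lifts, the differential of the complex of homomorphisms is $f+zf'\mapsto z(N'f\pm fN)$. Its cohomology is a sum of kernels of the maps $f\mapsto N'f\pm fN$, which are free, and of their cokernels. The latter are graded pieces of sums of the free modules $\Ext^1_{W[T]}(W[T]/T^a,W[T]/T^{a'})$.

In case (a), choose one section of $\tilde Z$ through each closed point of its special fiber. Include among them the sections lifting $\Sigma$, which we call marked, and the zero section if $Z=\Spec W[z]$. For a chosen section $s$ put $T_{a,s}=\cO/\cO(-as)$. All $\Ext$ groups between these sheaves are free over $W$.

Suppose first that $X$ is a smooth proper curve of genus one. Every object of $D^b(X)$ is a sum of shifts of semistable sheaves, counting torsion sheaves as having slope $\infty$. For each $\mu\in\bQ\cup\{\infty\}$ we can fix a composition $\Psi_\mu$ of Fourier transforms, twists by the origin and shifts which takes torsion sheaves onto semistable sheaves of slope $\mu$ (\cite{p}, Chapter 14). These equivalences are defined over $W$ \cite{m}. Let $\cP$ consist of the finite sums of shifts of the objects $\Psi_\mu(T_{a,s})$. For equal slopes the $\Ext$ groups are free by the above. For different slopes, $R\Hom$ is a perfect complex over $W$ whose reduction lies in a single degree, by semistability and Serre duality. So its cohomology is free.

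Otherwise each component of $\tilde Z$ is affine, or is $\bP^1_W$ with at most two marked sections. Call a complex on $\tilde Z$ split if it is a finite sum of shifts of line bundles and of sheaves $T_{a,s}$. Every perfect complex on the normalization of $X$ is the reduction of a split one. The modules of morphisms between split complexes have no $p$-torsion.

Let $\Omega$ be the set of pairs $(s,m)$ with $s$ marked and $m\in\bZ$. The involution replaces $s$ by the section $s'$ glued to it. If $s$ lies on a projective line, let $B_{s,m}$ be the chain of symbols
\begin{multline*}
T_{1,s}[-m-1]<T_{2,s}[-m-1]<\dots<\cO(n)[-m]<\cO(n+1)[-m]<\dots\\ \dots<T_{2,s}[-m]<T_{1,s}[-m].
\end{multline*}
Symbols naming the same complex are equivalent. If $s$ lies on an affine component, replace all the $\cO(n)[-m]$ by one symbol, equivalent to no other, which stands for the locally free summands in degree $m$.

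Trivialize once and for all the cohomology of the fibers of our sheaves along the marked sections. For a split complex $N$, the free modules $H^m(Ls^*N)$ then have the form $U(s,m)$. The families induced by morphisms $N\to N'$ are exactly the triangular ones. For the torsion summands this is read off from the resolutions $\cO(-as)\to\cO$. For line bundles it holds because sections of $\cO(n)$ on $\bP^1_W$ with $n>0$, and sections of any line bundle on an affine component, take arbitrary values along the marked sections.

Given also isomorphisms $\phi$ making $U$ a representation, let $P(N,\phi)$ be the fiber of the map $\nu_*N\to\bigoplus_{\{s,s'\}}Ls'^*N$, $n\mapsto\phi(n|_s)-n|_{s'}$. After completion at a node, $N$ is a complex of free modules whose differential vanishes along $s$ and $s'$, and $P(N,\phi)$ is obtained by gluing its terms. So $P(N,\phi)$ is perfect, and it pulls back to $N$ with gluing data $\phi$. Let $\cP$ consist of the $P(N,\phi)$ with $(U,\phi)$ standard.

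Now use the exact sequence
$$0\to\cO_Z\to\nu_*\cO_{\tilde Z}\to\bigoplus_{\{s,s'\}}W\to0 .$$
Tensoring its reduction with $M\in\Perf(X)$ shows that $M$ is recovered in the same way from $L\nu^*M$ and its gluing data. So $M$ lifts to $\cP$ by Lemma \ref{nets}. If $M$ is supported at a point, the lift is supported on the chosen section through it. Tensoring the sequence with $R\mathcal Hom(P,P')$ gives an exact sequence
$$0\to\Coker\partial\to\Hom(P,P')\to\Hom(N,N'),$$
where $\partial$ is attached to $P$ and $P'[-1]$. By Lemma \ref{nets} the middle term has no torsion.
\end{proof}

We shall descend from $\kb$ to $k$ as follows. For $M,N\in\Perf(X)$ we have $\Hom(M_{\kb},N_{\kb})=\Hom(M,N)\otimes\kb$. So, given a $k$-linear map $\ell:\kb\to k$, a morphism $\theta$ between the base changes of two of our functors yields a morphism $(1\otimes\ell)\theta$ between the functors themselves.

Let us finish cases (a) and (c). Over $\kb$, the reduction functor $r:\cP\to\Perf(\Xb)$ is essentially surjective. It is full because $\Hom(P,P'[1])$ has no $p$-torsion. The projection formula gives $G_Z\circ r\simeq r\oplus r[1]$, and this isomorphism therefore descends to $G_Z\simeq\Id\oplus[1]$ on $\Perf(\Xb)$. Let $\lambda:G_Z\to[1]$ be the projection. The composition $\lambda\iota$ is invertible on vector bundles, hence on all perfect complexes, so we may normalize $\lambda$ to have $\lambda\iota=1$. Taking any $\ell$ with $\ell(1)=1$, we get such a $\lambda$ on $\Perf(X)$.

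Put $\cO''=(\cO_Y/p^2)\times_{\cO_X}(\cO_Z/p^2)$. This is an extension of $\cO_X$ by $\cO_X\oplus\cO_X$, and $p\cO''$ is the diagonal copy of $\cO_X$. Thus $\cO'=\cO''/p$ is an extension as in Lemma \ref{kernel}. The functor $G_{\cO''}$ maps to $G_Y$, to $G_{\cO'}$ and, through $G_Z$ and $\lambda$, to $[1]$. By (\ref{tri}), both maps
$$G_Y\oplus[1]\longleftarrow G_{\cO''}\longrightarrow G_{\cO'}\oplus[1]$$
are isomorphisms on vector bundles, hence on $\Perf(X)$. They have the same second component. So $G_Y\simeq G_{\cO'}$ on $\Perf(X)$, as required.

It remains to treat case (b), where we may assume that $Y=\Spec B$ with $B$ local and finite over $W$. Let $k'$ be the residue field of $B$ and $\tilde B$ its normalization. The maximal ideal of $B$ is the radical of $\tilde B$, and the quotient $k''$ of $\tilde B$ by it is an \'etale $k'$-algebra of degree $1$ or $2$. Rescaling Eisenstein polynomials for the factors of $\tilde B$, we write $\tilde B=W(k'')[z]/(p-q)$ with $q\in zW(k'')[z]$. Put
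$$Z=\Spec\bigl(W(k')+zW(k'')[z]\bigr).$$
Then $Y$ is the divisor $p=q$ in $Z$. Let $Y'$ be the divisor $p=0$. The intersection of the two is $X$, and $i':X\mono Y'$ is the Cartier divisor $q=0$. Since $Y'$ is a $k$-scheme, Lemma \ref{kernel} applies to $G'=Li'^*\circ i'_*$. We prove that $G\simeq G'$ on $\Perf(X)$.

Let first $k=\kb$, so that $Z$ is $\Spec W[z]$ or $\Spec W[x,y]/(xy)$. Let $\cS\subset\cP$ consist of the objects $P$, supported on the zero section, for which $q=ph$ with $h\in\End(P)$. As $q$ is nilpotent on $P$ and $\End(P)$ has no $p$-torsion, $h$ is nilpotent. Since $p-q=p(1-h)$, multiplications by $p$ and by $p-q$ on morphisms in $\cS$ are injective and have the same image. Hence the restrictions to $Y$ and to $Y'$ induce fully faithful functors
$$\alpha:\cS/p\to\Perf(Y),\qquad\alpha':\cS/p\to\Perf(Y'),\qquad Li^*\circ\alpha\simeq Li'^*\circ\alpha' ,$$
where $\cS/p$ is obtained from $\cS$ by reducing the morphisms modulo $p$.

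For $M\in\Perf(X)$ the complex $i'_*M$ is perfect, supported at the origin, and killed by $q$. By Lemma \ref{good} it lies in the essential image of $\alpha'$. So $i'_*\simeq\alpha'\sigma$ for a functor $\sigma:\Perf(X)\to\cS/p$, which is right adjoint to $Li'^*\alpha'\simeq Li^*\alpha$. The counit gives a morphism $\alpha\sigma(M)\to i_*M$. For every $P\in\cS$ it induces the bijection
$$\Hom(\alpha P,\alpha\sigma M)=\Hom(P,\sigma M)=\Hom(Li^*\alpha P,M)=\Hom(\alpha P,i_*M).$$
Its cone is therefore killed by $R\Hom(\alpha P,\cdot)$ for the non-zero perfect complex $\alpha P=\alpha\sigma(\cO_X)$. As $B$ is local, the cone is zero by Nakayama's lemma. Thus
$$G\simeq Li^*\alpha\sigma\simeq Li'^*\alpha'\sigma\simeq G',$$
and all these isomorphisms commute with shifts.

For general $k$ we obtain an isomorphism $\theta$ over $\kb$. On the two cohomology sheaves of $G(\cO_{\Xb})$ it is given by units $c_0,c_1\in\cO(X)\otimes\kb$. For each $j$, the maps $\ell$ such that $(1\otimes\ell)c_j$ lies in the maximal ideal of $\cO(X)$ form a proper subspace of $\Hom_k(\kb,k)$. Choose $\ell$ outside both subspaces. Then $(1\otimes\ell)\theta$ is an isomorphism on $\cO_X$, and hence on $\Perf(X)$. Lemma \ref{extend} now finishes the proof of the Theorem.
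\end{proof}

\begin{rem}
The Theorem settles the question over every discrete valuation ring $(\Lambda,\fm)$ with residue field $k$. If $p\notin\fm^2$, the completion of $\Lambda$ is $W$. If $p\in\fm^2$, then $\Lambda/\fm^2$ is a $k$-algebra, and $G$ is always of the Fourier-Mukai type by Lemma \ref{kernel}.
\end{rem}

\begin{rem}\label{quadric}
The absence of a kernel cannot always be seen on objects. Let $k=\kb$ and $Y=\bP^1_W\times\bP^1_W$. Every $M\in D^b(X)$ is the cone of a morphism $M_1\boxtimes\cO(-1)\to M_0\boxtimes\cO$, which amounts to two morphisms $M_1\to M_0$ in $D^b(\bP^1_k)$. These lift to $W$ by Lemma \ref{good}. So every $M$ lifts to $Y$, and $G(M)\simeq M\oplus M[1]$, although $G$ is not of the Fourier-Mukai type.
\end{rem}

\end{document}
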